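\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Non-Uniqueness of the Market Share Inversion\\ in Dynamic Demand for Durable Goods}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that market shares need not determine mean utilities in the dynamic demand model of Gowrisankaran and Rysman (2012), where uniqueness has so far been an assumption. Our starting point is the observation of Aguirregabiria, Liu, and Luo (2026) that static share inversion separates across products once consumer-level outside-option probabilities are fixed. A dynamic version reduces the inversion without random coefficients to one equation per period. With AR(1) beliefs, and for every discount factor in $(0,1)$, we construct an open set of shares with two solutions. With perfect foresight, a solution always exists and the number of solutions is generically odd. There can be three without random coefficients whenever the discount factor exceeds $1/2$, and exponentially many with random coefficients at any positive discount factor. The standard iteration is unstable at one of these solutions, however strongly it is damped.

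\medskip\noindent\textbf{Keywords:} Dynamic BLP; Durable Goods; Market Share Inversion; Inclusive Value; Multiple Solutions.

\medskip\noindent\textbf{JEL codes:} C25, C51, C62, D12, L68.
\end{abstract}

\section{Introduction}

The model of Gowrisankaran and Rysman (2012) (hereafter GR) is the standard extension of Berry, Levinsohn, and Pakes (1995) to durable goods. Consumers are forward looking, keep what they buy, and may replace it later. As in the static model, estimation begins by inverting observed market shares to recover mean utilities, whose unobserved components then enter a GMM criterion. Schiraldi (2011) takes a related approach to automobile replacement.

Whether this inversion has a unique solution has remained open. The static arguments of Berry (1994) and Berry, Gandhi, and Haile (2013) require products to be substitutes, and with repeat purchases products sold in different periods can be complements. GR point out this obstacle, report that different starting values led them to the same solution, and assume uniqueness.

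Later work has concentrated on computation. Sun and Ishihara (2019) show that a damped iteration is a contraction under additional conditions. Fukasawa (2024) develops faster algorithms and notes that uniqueness is still not guaranteed. To our knowledge, neither a proof nor a counterexample has appeared.

We answer the question in the negative, building on the main idea of Aguirregabiria, Liu, and Luo (2026). In the static model, they fix each consumer's probability of choosing the outside option and then recover mean utilities one product at a time. We fix the path of these probabilities, or of the corresponding inclusive values. Products can then be designed one at a time, and we can control which group of owners drives sales in each period.

First, we consider GR's main specification, in which consumers forecast their inclusive value with a fitted AR(1) process. Uniqueness fails for every discount factor $\beta\in(0,1)$, and four periods suffice when $\beta>1/2$. Second, we show that approximate beliefs are not the only cause. Under GR's perfect foresight specification, a market with no random coefficients can have three solutions for any $\beta>1/2$. Third, with random coefficients and only two periods, the number of solutions can be exponential in the number of products for any $\beta>0$. In every case prices are positive and multiplicity holds on an open set of shares. We also prove that under perfect foresight a solution exists for all interior shares.

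Our paper is related to other work that rewrites share equations in terms of consumer-level variables. Kalouptsidi (2012) does so in the static model. Fukasawa (2024) does so in dynamic models, including models with replacement, and his representation is the closest precedent for our Proposition \ref{p:rep}. Both use it for computation. The link between choice probabilities and value functions is due to Hotz and Miller (1993). Counting solutions by their indices follows Dierker (1972). Hommes and Zhu (2014) show, in macroeconomic models, that fitted AR(1) beliefs can be self-confirming in more than one way.

Section \ref{s:model} presents the model, the representation, and the results. Section \ref{s:ex} describes two small examples, Section \ref{s:impl} discusses estimation, and Section \ref{s:conc} concludes. Proofs are in the Appendix.

\section{Model, inversion, and results}\label{s:model}

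\subsection{Dynamic BLP model}

There are periods $t=1,\dots,T$, each with at least one product. A product is a pair $h=(j,t)$ with date $t_h=t$, and $J$ is the total number of products. Consumers belong to types $i=1,\dots,N$, with positive weights $w_i$ that sum to one. They discount by $\beta\in[0,1)$, and we write $r=1/(1-\beta)$.

Every consumer starts with no product, which gives flow utility $0$. Product $(j,t)$ gives type $i$ the flow utility $f_{ijt}=F_{jt}+\mu_{ijt}$ in each period until she replaces it. Here $F_{jt}$ is the mean flow utility and $\mu_{ijt}$ comes from the random coefficients. Buying the product entails a one-time price disutility $P_{ijt}$. There is no resale. Every option, including not buying, carries an independent mean-zero Type I extreme value shock.

Let $K_{it}(f)$ be the value, net of price and shock, of using a product with flow $f$ in period $t$. The inclusive value of buying and the value function are
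\begin{equation}\label{e:iv}
\delta_{it}=\ln\sum_j \exp\{K_{it}(f_{ijt})-P_{ijt}\},\qquad
V_{it}(f)=\ln\big(e^{\delta_{it}}+e^{K_{it}(f)}\big).
\end{equation}
A consumer who holds flow $f$ buys with probability $p_{it}(f)=1/(1+e^{K_{it}(f)-\delta_{it}})$. Conditional on buying, she picks $j$ with probability $\exp\{K_{it}(f_{ijt})-P_{ijt}-\delta_{it}\}$. GR close the model in two ways.

\begin{itemize}
\item \textbf{AR(1) beliefs.} Type $i$ believes that $\delta'\sim N(\gamma_{0i}+\gamma_i\delta,\sigma_i^2)$. The three parameters come from the least squares regression of $\delta_{i,t+1}$ on $\delta_{it}$ over the sample, and we require $|\gamma_i|<1$. Then $K_{it}(f)=K_i(f,\delta_{it})$, where $K_i$ is the solution with at most linear growth in $\delta$ of
\begin{equation}\label{e:ar}
K_i(f,\delta)=f+\beta\,\E\big[\ln\big(e^{\delta'}+e^{K_i(f,\delta')}\big)\,\big|\,\delta\big].
\end{equation}
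\item \textbf{Perfect foresight.} We have $K_{it}(f)=f+\beta V_{i,t+1}(f)$. The market stays as it is from period $T$ on, so $V_{i,T+1}=V_{iT}$.
\end{itemize}

In both cases, value iteration gives two properties.\footnote{The operator in \eqref{e:ar} is a monotone contraction in the norm $\sup_\delta|K(\delta)|/(C+|\delta|)$ for large $C$, locally uniformly in $f$ and the belief parameters. Hence $K_i$ is jointly continuous in these variables and $\delta$.}
\begin{itemize}
\item[(K1)] The function $K_{it}$ depends only on the path $\delta_i=(\delta_{i1},\dots,\delta_{iT})$. It is continuous, and $K_{it}(f)-f$ is nondecreasing in $f$.
\item[(K2)] Adding $c$ to the whole path and $(1-\beta)c$ to $f$ adds $c$ to $K_{it}(f)$.
\end{itemize}

\subsection{The inversion problem}

The researcher observes the fraction $s_{jt}$ of consumers who buy product $j$ in period $t$. Let $S_t=\sum_j s_{jt}$, and let $\mathcal S$ be the set of share vectors with all $s_{jt}>0$ and all $S_t<1$.

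\begin{define}
Fix $(\beta,w,\mu,P)$ and $s\in\mathcal S$. A vector $F\in\R^J$ is a \textbf{solution} if there are paths $\delta_i$ that satisfy \eqref{e:iv} and under which the model's sales equal $s$. $\qquad\blacksquare$
\end{define}

GR assume that the solution is unique at every parameter value. They compute it with the damped iteration
\begin{equation}\label{e:it}
F\;\leftarrow\;F+\psi\,\big(\ln s-\ln\hat s(F)\big),\qquad \psi>0,
\end{equation}
where $\hat s(F)$ denotes predicted sales. Under perfect foresight, $F$ determines the paths $\delta_i$ uniquely, and $\hat s$ is smooth in $(F,\beta)$. Under AR(1) beliefs, writing $\hat s(F)$ already presumes that $F$ determines the paths. Two distinct solutions therefore refute GR's assumption whether or not that presumption holds.

\subsection{A product-by-product representation}

Let $\lambda_{it}=1-p_{it}(0)$ be the probability that a non-owner of type $i$ chooses the outside option. Under perfect foresight, $V_{it}(0)=\beta V_{i,t+1}(0)-\ln\lambda_{it}$. Setting $\lambda_{it}=\lambda_{iT}$ for $t>T$, we obtain
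\begin{equation}\label{e:lam}
\delta_{it}=\ln(1-\lambda_{it})-\sum_{n\ge0}\beta^n\ln\lambda_{i,t+n}.
\end{equation}
Fixing the paths $\lambda_i$ is then the same as fixing the paths $\delta_i$. We work with $\delta_i$, which serves for both specifications of beliefs.

Let $S_{it}$ be the fraction of type $i$ that buys in period $t$. Sales satisfy
\begin{equation}\label{e:sep}
s_{jt}=\sum_i w_iS_{it}\exp\{K_{it}(F_{jt}+\mu_{ijt})-P_{ijt}-\delta_{it}\}.
\end{equation}
When $T=1$ and $\beta=0$, we have $S_{i1}e^{-\delta_{i1}}=\lambda_{i1}$, and \eqref{e:sep} is the identity of Aguirregabiria, Liu, and Luo (2026).

With a single type ($N=1$, $\mu=0$) the representation is more explicit. Define from the data
\[
q_h=s_h/S_{t_h},\qquad \kappa_h=q_he^{P_h}.
\]
Given a path $\delta$, let $F_h(\delta)$ be the unique root of
\begin{equation}\label{e:F}
K_{t_h}(F_h)=\delta_{t_h}+\ln\kappa_h .
\end{equation}
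Call the buyers of $h$ a \emph{cohort}. Treat the initial non-owners as a cohort $O$ with $t_O=0$, $s_O=1$ and $F_O=0$. The probability that a member of cohort $h$ has not bought again by the end of period $t$ is $m_{ht}=\prod_{\tau=t_h+1}^{t}(1-p_\tau(F_h))$.

\begin{prop}\label{p:rep}
Under either specification of beliefs:
\begin{itemize}
\item[(a)] Given the paths $\delta_i$ of a solution, $F$ is recovered from \eqref{e:sep} by solving one strictly monotone scalar equation per product.
\item[(b)] If $N=1$, the solutions are exactly the vectors $F(\delta)$ such that $\delta\in\R^T$ solves
\begin{equation}\label{e:stock}
\sum_{h:\,t_h<t}s_h\,m_{ht}(\delta)=1-S_t,\qquad t=1,\dots,T,
\end{equation}
where the sum includes $O$. $\qquad\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{a:rep}.

\medskip
The term of cohort $h$ in \eqref{e:stock} depends on the data only through its own $(s_h,\kappa_h)$. We may choose these pairs freely and then read off the price disutilities from $P_h=\ln(\kappa_h/q_h)$. Propositions \ref{p:ar} and \ref{p:pf} rest on this freedom.

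\subsection{AR(1) beliefs}

\begin{prop}\label{p:ar}
Let $\beta\in(0,1)$. There is a market with AR(1) beliefs, $N=1$, at most two products per period, and all $P_h>0$, in which every $s$ in a nonempty open set has two distinct solutions. Both have autoregressive coefficient in $(0,1)$. If $\beta>1/2$, one can take $T=4$. The same holds with a random coefficient of any distribution on the constant. $\qquad\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{a:ar}.

\subsection{Perfect foresight}

\begin{prop}\label{p:deg}
Under perfect foresight, for any $(\beta,w,\mu,P)$:
\begin{itemize}
\item[(a)] Every $s\in\mathcal S$ has a solution.
\item[(b)] Almost every $s\in\mathcal S$ has a finite, odd number of solutions.
\item[(c)] If $\det(\partial\hat s/\partial F')<0$ at some $F$, then every $s$ in a nonempty open set has at least three solutions with nonzero determinant, one of which has negative determinant. $\qquad\blacksquare$
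\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{a:deg}.

\begin{prop}\label{p:pf}
Let $\beta>1/2$. There is a market with perfect foresight, $N=1$, and all $P_h>0$, in which the conclusion of Proposition \ref{p:deg}(c) holds. If $\beta^2+\beta^3>1$, and in particular if $\beta\ge0.76$, one can take $T=7$ and $J=12$. The three solutions persist when normal random coefficients with small enough variances are added. $\qquad\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{a:pf}.

\begin{prop}\label{p:het}
Let $\beta\in(0,1)$, let $m$ be an integer with $(1-\beta)^m\le1/2$, and let $n\ge1$. There is a market with perfect foresight, $T=2$, $N=J=n(2m+5)$, and positive price disutilities common to all types, in which every $s$ in a nonempty open set has at least $3^n$ solutions. $\qquad\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{a:het}.

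\medskip
\noindent\textbf{Remark 1:} When $\beta=0$, Berry's theorem applies period by period and the solution is unique. Thus, under either specification of beliefs, zero is the only discount factor at which uniqueness holds in all markets. Table \ref{t:sum} collects the results.

\begin{table}[ht]
\centering
\caption{Markets with Multiple Solutions}\label{t:sum}
\begin{tabular}{llccc}
\hline\hline
Beliefs & Random coefficients & $\beta$ & Periods & Solutions\\ \hline
AR(1) & None, or on the constant & $>0$ & Depends on $\beta$ & $\ge2$\\
AR(1) & None, or on the constant & $>1/2$ & 4 & $\ge2$\\
Perfect foresight & None, or small normal & $>1/2$ & Depends on $\beta$ & $\ge3$\\
Perfect foresight & None, or small normal & $\ge0.76$ & 7 & $\ge3$\\
Perfect foresight & Finitely many types & $>0$ & 2 & $\ge3^n$\\
\hline\hline
\end{tabular}
\end{table}

\section{Two examples}\label{s:ex}

This section describes informally two small cases of our constructions.

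\subsection{Four periods with AR(1) beliefs}

The owner of a very good product expects to keep it. Her log-odds of replacing it move one for one with the growth of $\delta$ since her purchase. The owner of a very poor product expects to replace it soon, and growth in $\delta$ also raises her value of waiting. Her log-odds move by only $1-\beta\gamma$ per unit.

Suppose that owners of good products are the marginal buyers in periods 2 and 3, and owners of a poor product in period 4. The data can then be chosen so that, up to small errors and a constant,
\[
\delta=\Big(0,\;1,\;1,\;1+\frac{d}{1-\beta\gamma}\Big).
\]
The least squares slope of this path is $d/(2(1-\beta\gamma))$, so beliefs are consistent when $\gamma(1-\beta\gamma)=d/2$. For $\beta=0.99$ and $d=0.4$, the roots are $\gamma\approx0.27$ and $\gamma\approx0.74$. The same sales are explained by a small final improvement with low persistence, or by a large one with high persistence.

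\subsection{Seven periods with perfect foresight}

Perturb the discounted inclusive values $\beta^t\delta_t$ by amounts $x_t$, and adjust $F$ through \eqref{e:F}. Suppose the early periods are pinned down. To keep sales fixed, the marginal cohorts of periods 4, 6 and 2 require, respectively,
\[
x_6=(1+\beta)x_5,\qquad x_7=\beta x_6,\qquad x_5=\frac{1-\beta^3}{1-\beta^5}\,x_7 .
\]
The gain around this loop exceeds one exactly when $\beta^2+\beta^3>1$. The Jacobian determinant is then negative, and Proposition \ref{p:deg} produces two more solutions.

\section{Implications for estimation}\label{s:impl}

\noindent\textbf{Remark 2:} In these markets the unobserved qualities are not a function of the data and the parameters. The GMM criterion is therefore undefined until a solution is selected. Instruments may still discriminate among the solutions, so this is not by itself a failure of identification. However, no algorithm that has every solution as a fixed point can be a global contraction.

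\medskip
\noindent\textbf{Remark 3:} At a solution with negative determinant, the matrix $\operatorname{diag}(s)^{-1}\partial\hat s/\partial F'$ has a negative real eigenvalue. The derivative of \eqref{e:it} then has an eigenvalue greater than one for every $\psi>0$. If this solution generated the data, the iteration is unstable at the true mean utilities. Agreement across starting values need not reveal the problem.

\medskip
\noindent\textbf{Remark 4:} Ownership data can restore uniqueness. Let $N=1$ with perfect foresight, and suppose that the fraction $m_{Ot}$ of non-owners is observed in every period. Then $\lambda_t=m_{Ot}/m_{O,t-1}$ is known, \eqref{e:lam} gives $\delta$, and \eqref{e:F} gives $F$.

\section{Conclusion}\label{s:conc}

The uniqueness assumption of the dynamic BLP model is false under both of the specifications of beliefs studied here. It can fail without random coefficients, where the static inversion has a closed form. Conditioning on consumer-level outside-option probabilities exposes the failure because it reduces a system with one equation per product to one with an equation per period.

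Our results have limits. The constructions use large utility differences, and some use shares of very different orders of magnitude. They do not show that any particular empirical application has several solutions. We also leave open existence under AR(1) beliefs, and uniqueness under perfect foresight when $N=1$ and $0<\beta\le1/2$.

\appendix
\section{Proofs}

We use two classical tools. The \emph{Poincar\'e--Miranda theorem} (Miranda, 1940) states that a continuous map from a box in $\R^n$ to $\R^n$ has a zero if, for every $k$, its $k$th component has opposite signs on the two faces orthogonal to the $k$th axis.

The second is \emph{Brouwer degree} (Lloyd, 1978). The degree of a proper smooth map between connected open subsets of $\R^n$ is invariant under proper homotopies. It equals the sum of the signs of the Jacobian determinant over the preimage of any regular value. If it is nonzero, the map is onto. A root with nonzero determinant persists under uniformly small continuous perturbations.

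\subsection{Proof of Proposition \ref{p:rep}}\label{a:rep}

(a) Given $\delta_i$, the fraction $S_{it}$ depends only on mean utilities with dates before $t$. By induction on $t$, the only unknown in \eqref{e:sep} is $F_{jt}$. The right side is strictly increasing in it by (K1).

(b) Define the model's total purchases, at the observed cohort sizes, by
\begin{equation}\label{e:R}
R_t(\delta)=\sum_{h:\,t_h<t}s_h\,(m_{h,t-1}-m_{ht}).
\end{equation}
Taking first differences shows that \eqref{e:stock} is equivalent to $R(\delta)=S$. A solution has conditional shares $q_h$, so it satisfies \eqref{e:F} and $R(\delta)=S$. Conversely, suppose both hold. Since $\sum_jq_{jt}=1$, equation \eqref{e:F} implies \eqref{e:iv}, and the conditional shares are $q_h$. By induction on $t$, the model's cohort sizes are $q_hR_{t_h}=s_h$. \hfill Q.E.D.

\subsection{Proof of Proposition \ref{p:ar}}\label{a:ar}

We derive the behavior of very poor and very good products (Step 1) and find a limiting system with two roots (Step 2). We then build data whose equations approach that system (Steps 3 and 4) and obtain exact solutions (Step 5). Step 6 adds the random constant.

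\subsubsection*{Step 1. Two limits}

Uniformly on compact sets of $(\delta,\gamma_0,\gamma,\sigma)$ with $|\gamma|<1$,
\begin{equation}\label{e:lim}
\lim_{f\to-\infty}\big[K(f,\delta)-f\big]=\beta(\gamma_0+\gamma\delta),\qquad
\lim_{f\to+\infty}\big[K(f,\delta)-rf\big]=0 .
\end{equation}
For the first limit, note that
\[
K(f,\delta)-f-\beta(\gamma_0+\gamma\delta)=\beta\,\E\ln\big(1+e^{K(f,\delta')-\delta'}\big).
\]
By (K1) and dominated convergence, the right side decreases to zero as $f$ decreases to $-\infty$.

For the second, $U=K-rf$ satisfies $U(\delta)=\beta\,\E\ln(e^{\delta'-rf}+e^{U(\delta')})$. Hence $U$ is nonnegative and nonincreasing in $f$. Its limit has at most linear growth and satisfies $U_\infty(\delta)=\beta\,\E\,U_\infty(\delta')$, so it is zero. Dini's theorem gives uniformity in both cases.

\subsubsection*{Step 2. A limiting system with two roots}

Write $\Delta_t=\delta_t-\delta_{t-1}$, and let $\hat\gamma(\Delta)$ be the least squares slope of the path. Given a set $H\subset\{2,\dots,T\}$ and numbers $d_2,\dots,d_T$, define
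\[
\Delta_t(\gamma)=\begin{cases}d_t/(1-\beta\gamma)&t\in H,\\ d_t&t\notin H,\end{cases}
\qquad\chi(\gamma)=\hat\gamma(\Delta(\gamma))-\gamma .
\]
We choose $(T,H,d)$ so that $\chi$ has strictly opposite signs at the ends of each of two disjoint closed intervals $I_1,I_2\subset(0,1)$.

\begin{itemize}
\item[2.a.] If $\beta>1/2$, take $T=4$, $H=\{4\}$, $d_2=1$, $d_3=0$, and $1-\beta<d_4/2<1/(4\beta)$. Then $\chi(\gamma)$ has the sign of $d_4/2-\gamma(1-\beta\gamma)$. This is positive near $0$ and near $1$, and negative near $1/(2\beta)$.
\item[2.b.] For any $\beta$, let $H$ be the even dates. Set $d_t=1-\beta/2$ on $H$ and $d_t=-1$ elsewhere. At $\gamma=1/2$ the path is $0,1,0,1,\dots$, so $\hat\gamma=-1$ and $\chi<0$. At $\gamma=1/4$ and $\gamma=3/4$ the path is a nonzero linear trend plus a bounded term. Writing $\bar\delta$ for the mean of $\delta_1,\dots,\delta_{T-1}$,
\[
\hat\gamma-1=\frac{\sum_{t<T}(\delta_t-\bar\delta)\Delta_{t+1}}{\sum_{t<T}(\delta_t-\bar\delta)^2}=O(1/T).
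\]
So $\chi>0$ at both points when $T$ is large.
\end{itemize}

In both cases $d_2\ne0$, and there is $t^*\in H$ with $d_{t^*}\neq0$. Consider points $(y,\gamma)$ in the boxes $\mathcal B_k=[-\rho,\rho]^{T-1}\times I_k$ for $k=1,2$, and put $\Delta=\Delta(\gamma)+y$. Fix $\rho>0$ so small that:
\begin{itemize}
\item[i.] $\Delta_2\neq0$ on both boxes, so that $\hat\gamma$ is defined and continuous;
\item[ii.] $\hat\gamma(\Delta)-\gamma$ has the sign of $\chi$ at both ends of $I_k$, for every $y$;
\item[iii.] the ranges of $\Delta_{t^*}$ on $\mathcal B_1$ and $\mathcal B_2$ are disjoint.
\end{itemize}
At each point of a box, define beliefs by the slope $\gamma$, with $\gamma_0$ and $\sigma^2$ equal to the sample mean and variance of $\delta_{t+1}-\gamma\delta_t$. These are the least squares beliefs whenever $\gamma=\hat\gamma(\Delta)$. Properties (K1) and (K2) hold for them as well.

\subsubsection*{Step 3. The data}

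Every period $t<T$ has a poor product $1$ and a good product $2$. Period $T$ has only product $2$. For small $\eta>0$, let $\eta_t=\eta^{3^{T-t}}$, $Q_0=1$ and $Q_t=\eta_1\cdots\eta_t$. For $t\ge2$ set
\[
(\varepsilon_t,z_t)=\begin{cases}(2Q_{t-1}\eta_{t-1},\;e^{-d_t})&t\in H,\\ (2Q_{t-1}\eta_{t-1}/\eta,\;-e^{d_t})&t\notin H,\end{cases}
\]
and let $(\varepsilon_1,z_1)=(\eta\varepsilon_2,1)$. Because $\eta_{t-1}=\eta_t^3$ and $\eta_t\le\eta^3$ for $t<T$, as $\eta\to0$ we have
\begin{equation}\label{e:eps}
\varepsilon_{t-1}=o(\varepsilon_t),\qquad\varepsilon_t=o(Q_{t-1}).
\end{equation}

Define the shares recursively by
\[
S_t=1-\sum_{\tau<t}s_{2\tau}-\varepsilon_tz_t,\qquad s_{1t}=Q_t,\qquad s_{2t}=S_t-s_{1t},
\]
with $s_{2T}=S_T$. For $t\ge2$ this gives $S_t=Q_{t-1}+\varepsilon_{t-1}z_{t-1}-\varepsilon_tz_t$. Hence $S_t$ and $s_{2t}$ are both $Q_{t-1}(1+o(1))$, and $s\in\mathcal S$.

For $t\ge2$ set $\kappa_{1,t-1}=2\eta_{t-1}$, and choose $\kappa_{2,t-1}$ so that
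\begin{equation}\label{e:wts}
\Big(s_{1,t-1}\kappa_{1,t-1},\;\frac{s_{2,t-1}}{\kappa_{2,t-1}}\Big)=
\begin{cases}(\varepsilon_t,\;\eta\varepsilon_t)&t\in H,\\ (\eta\varepsilon_t,\;\varepsilon_t)&t\notin H.\end{cases}
\end{equation}
Let $\kappa_{2T}=1/\eta$. Then $\kappa_{1t}\to0$ and $\kappa_{2t}\to\infty$. The price disutilities $P_h=\ln(\kappa_h/q_h)$ are positive for small $\eta$, since $P_{1t}\to\ln2$ and $P_{2t}\to\infty$.

\subsubsection*{Step 4. The equations}

\begin{itemize}
\item[4.a.] By (K2) and \eqref{e:F}, the behavior of every cohort except $O$ does not depend on the level of the path. By (K1) and (K2), $m_{O1}$ decreases strictly from $1$ to $0$ as the level rises. So there is a unique level, continuous in $(y,\gamma)$, at which $m_{O1}=\varepsilon_1$. We use this level. It solves \eqref{e:stock} for $t=1$ and ensures $m_{Ot}\le\varepsilon_1$ for all $t$.

\item[4.b.] For the other cohorts we may compute with $\delta_1=0$. Then \eqref{e:F} gives $F_{1\tau}\to-\infty$ and $F_{2\tau}\to+\infty$, uniformly on the boxes. By \eqref{e:lim} and \eqref{e:F},
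\begin{align*}
K_t(F_{1\tau})-\delta_t&=\ln\kappa_{1\tau}-(1-\beta\gamma)(\delta_t-\delta_\tau)+o(1),\\
K_t(F_{2\tau})-\delta_t&=\ln\kappa_{2\tau}-(\delta_t-\delta_\tau)+o(1).
\end{align*}

\item[4.c.] For $t\ge2$, equation \eqref{e:stock} reads $Z_t=\varepsilon_tz_t$, where
\[
Z_t=m_{Ot}+\sum_{\tau<t}s_{1\tau}\,m_{(1,\tau),t}-\sum_{\tau<t}s_{2\tau}\,\big(1-m_{(2,\tau),t}\big).
\]
By 4.b and \eqref{e:wts}, the terms with date $\tau$ are $O(\varepsilon_{\tau+1})$. By \eqref{e:eps}, only $\tau=t-1$ matters. Therefore, uniformly on the boxes,
\begin{equation}\label{e:Z}
\frac{Z_t}{\varepsilon_t}-z_t\;\longrightarrow\;
\begin{cases}e^{-d_t}\big(e^{-(1-\beta\gamma)y_t}-1\big)&t\in H,\\ e^{d_t}\big(1-e^{y_t}\big)&t\notin H.\end{cases}
\end{equation}
\end{itemize}

\subsubsection*{Step 5. Two exact solutions}

The limit in \eqref{e:Z} is positive at $y_t=-\rho$ and negative at $y_t=\rho$. For small $\eta$, apply the Poincar\'e--Miranda theorem on each box to the functions $Z_t-\varepsilon_tz_t$ and $\hat\gamma(\Delta)-\gamma$. Each box contains a point where beliefs are the least squares beliefs and \eqref{e:stock} holds. By Proposition \ref{p:rep}(b), each such point gives a solution.

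The level of the path shifts all mean utilities equally. Thus \eqref{e:lim} and \eqref{e:F} imply
\[
r\,(F_{2,t^*}-F_{2,t^*-1})=\Delta_{t^*}+\ln(\kappa_{2,t^*}/\kappa_{2,t^*-1})+o(1).
\]
By (iii), the two solutions differ for small $\eta$. All the inequalities used are strict on compact sets. They therefore survive small changes in $s$, with $\eta$ and $P$ fixed.

\subsubsection*{Step 6. A random constant}

Suppose type $\nu$ has flows $F_h+\nu$, and give it the path $\delta+r\nu$. By (K2), all types then satisfy \eqref{e:iv} together, have the same conditional shares, and have the same replacement probabilities once they own a product. So \eqref{e:stock} is unchanged, except that $m_{Ot}$ is averaged over $\nu$. Step 4.a holds for this average, and nothing else is affected. \hfill Q.E.D.

\subsection{Proof of Proposition \ref{p:deg}}\label{a:deg}

\subsubsection*{Step 1. Properness}

Take a sequence of discount factors in $[0,\beta]$ and a sequence of vectors $F$ with $\|F\|\to\infty$. Along a subsequence, every coordinate converges in $[-\infty,\infty]$. Let $t$ be the first date at which some $F_{jt}$ diverges.

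The flows $f$ held on entering period $t$ are bounded. By (K1), $K_{it}(f_{ijt})-K_{it}(f)$ diverges in the same direction as $F_{jt}$. If the limit is $+\infty$, total sales in period $t$ tend to $1$. If it is $-\infty$, then $\hat s_{jt}\to0$. Hence $\hat s:\R^J\to\mathcal S$ is proper, and so is the homotopy that lowers the discount factor to $0$.

\subsubsection*{Step 2. Degree}

At $\beta=0$, sales in period $t$ depend only on mean utilities with dates up to $t$. Given the earlier ones, they form a static mixed logit system. This system is a bijection onto the open simplex (Berry, 1994), and its Jacobian is positive definite. So $\hat s$ is a bijection with positive determinant, and its degree is $1$. By Step 1 the degree is $1$ for every $\beta$, which proves (a).

Almost every $s$ is a regular value by Sard's theorem. Its preimage is finite, and the solutions with positive determinant outnumber those with negative determinant by one. This proves (b).

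For (c), the set where the determinant is negative has an open image, which contains a regular value. That value has at least one negative and two positive solutions. They persist for nearby $s$ by the inverse function theorem. \hfill Q.E.D.

\subsection{Proof of Proposition \ref{p:pf}}\label{a:pf}

By Proposition \ref{p:deg}(c), we need one point with negative determinant. We reduce to a $T\times T$ matrix (Step 1) and write it as a sum of rank-one terms (Step 2). We then build a market in which exactly $T$ terms dominate (Steps 3 to 5) and compute their determinant (Step 6).

\subsubsection*{Step 1. Reduction}

We claim that at a solution, $\det(\partial\hat s/\partial F')$ has the sign of $\det(\partial R/\partial\delta')$. Here $R$ is given by \eqref{e:R} and is differentiated at fixed $(s_h,\kappa_h)$.

\begin{itemize}
\item[1.a.] Let $y_h=K_{t_h}(F_h)-P_h$, viewed as a function of $F$. It depends only on dates from $t_h$ on, so $\partial y/\partial F'$ is block triangular. For $t<T$, the diagonal block is a positive diagonal matrix. For $t=T$, it is a positive diagonal matrix plus the outer product of two nonnegative vectors, which comes from $\delta_T$. Thus $\det(\partial y/\partial F')>0$.
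\item[1.b.] We have $y_h=\delta_{t_h}+\ln q_h$ and $\ln s_h=\ln S_{t_h}+\ln q_h$. The same change of coordinates therefore turns the map $y\mapsto\ln s$ into $(q,\delta)\mapsto(q,\ln S)$. Its determinant has the sign of $\det(\partial S/\partial\delta')$ at fixed $q$.
\item[1.c.] At fixed $q$, the vector $S$ solves $S=R$ with $s_h=q_hS_{t_h}$. Since $R_t$ involves only earlier cohorts, $\partial S/\partial\delta'$ equals $\partial R/\partial\delta'$ times a unit triangular matrix.
\end{itemize}

\subsubsection*{Step 2. Rank-one terms}

Let $e_1,\dots,e_T$ be the unit vectors, and set $e_t=0$ for $t>T$. Let $\E_{h\tau}$ denote expectation over the date $U>\tau$ of the next purchase of someone who uses $h$ in period $\tau$. Write $p_{h\tau}=p_\tau(F_h)$ and $L_{h\tau}=K_\tau(F_h)-\delta_\tau$. Since $dp_{h\tau}=-p_{h\tau}(1-p_{h\tau})\,dL_{h\tau}$,
\[
dR=-\sum_h\sum_{\tau=t_h+1}^Ts_hm_{h,\tau-1}\,p_{h\tau}(1-p_{h\tau})\,u_{h\tau}\,dL_{h\tau},\qquad u_{h\tau}=e_\tau-\E_{h\tau}e_U .
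\]

Put $x_t=\beta^td\delta_t$, $G_{h\tau}=\E_{h\tau}\beta^U$ and $X_{h\tau}=\E_{h\tau}[\beta^Ud\delta_U]$, with $\delta_U=\delta_T$ for $U>T$. Iterating $dV_t=p_t\,d\delta_t+(1-p_t)\,dK_t$ gives
\[
\beta^\tau dK_\tau(F_h)=r(\beta^\tau-G_{h\tau})\,dF_h+X_{h\tau}.
\]
By \eqref{e:F}, $dL_{h,t_h}=0$, which determines $dF_h$. Hence $-\beta^\tau dL_{h\tau}=v_{h\tau}'x$, where
\begin{equation}\label{e:v}
v_{h\tau}'x=x_\tau-X_{h\tau}-\frac{\beta^\tau-G_{h\tau}}{\beta^{t_h}-G_{h,t_h}}\,(x_{t_h}-X_{h,t_h}).
\end{equation}
For $O$ the last term is absent. We need the sign of the determinant of
\begin{equation}\label{e:M}
\mathbf M=\sum_{h,\tau}\omega_{h\tau}\,u_{h\tau}v_{h\tau}',\qquad\omega_{h\tau}=\beta^{-\tau}s_hm_{h,\tau-1}\,p_{h\tau}(1-p_{h\tau}).
\end{equation}
All the vectors $u_{h\tau}$ and $v_{h\tau}$ are bounded in terms of $\beta$ and $T$, because $G_{h\tau}\le\beta^{\tau+1}$.

\subsubsection*{Step 3. Utilities}

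Fix integers $a\ge3$ and $T\ge a+3$, and put $b=a+1$ and $c=T-1$. We take $\delta_t=\Lambda\bar\delta_t$ and $F_h=\Lambda\phi_h$, and let $\Lambda\to\infty$. For now we allow $\phi_O\neq0$. By (K2), a common shift restores $F_O=0$ without changing any probability.

Define $\bar K_t(\phi)=\phi+\beta\bar V_{t+1}(\phi)$ and $\bar V_t=\max(\bar\delta_t,\bar K_t)$, with $\bar V_{T+1}=\bar V_T=\max(\bar\delta_T,r\phi)$. Let $g_t(\phi)=\bar K_t(\phi)-\bar\delta_t$. This function rises with slope at least one, and
\begin{equation}\label{e:gap}
|L_{ht}-\Lambda g_t(\phi_h)|\le r\ln2 .
\end{equation}
So the holder keeps her product with probability tending to one if $g_t>0$, and replaces it with probability tending to one if $g_t<0$. If $g_t=0$, both probabilities are bounded away from zero.

There are five special products. Products $A$ and $B$ are sold at date $1$, product $C$ at date $2$, product $D$ at date $a$, and product $E$ at date $c$. In addition, a residual product is sold at every date. Set
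\[
\phi_A=1,\qquad\phi_E=0,\qquad\phi_C=-1,\qquad\phi_D=-4,
\]
and choose the remaining numbers backward in time.

\begin{itemize}
\item[3.a.] Let $\bar\delta_T=0$ and $\bar\delta_c=-2$. Then $g_T(\phi_E)=0$, $g_T(\phi_C)=-1$, $g_c(\phi_E)=2$, $g_c(\phi_C)=1$ and $g_c(\phi_D)=-2$.
\item[3.b.] For $b<t<c$, choose $\bar\delta_t$ so that $g_t(\phi_D)=1$. Choose $\bar\delta_b$ so that $g_b(\phi_C)=0$, which makes $g_b(\phi_D)<0$. Choose $\bar\delta_a$ so that $g_a(\phi_D)=1$. Put $n_D=1+|g_b(\phi_D)|$ and $\theta=n_D+1$.
\item[3.c.] Choose $\phi_B$ so low that $g_a(\phi_B)\le-\theta-1$. In particular, $\phi_B<\phi_D$. For $2<t<a$, choose $\bar\delta_t$ so that $g_t(\phi_B)=\theta$.
\item[3.d.] By backward induction, $\bar\delta_t\le0$ for $t\ge3$, so $g_t(\phi_A)\ge r$ at these dates. Let $\bar\delta_2=r$. Then $g_2(\phi_A)=0$ and $g_2(\phi_B)<0$. Put $n_B=\theta+|g_2(\phi_B)|$.
\item[3.e.] Fix $n_O>\max\{n_B,|g_2(\phi_C)|\}$. Choose $\phi_O$ so low that $g_2(\phi_O)\le-n_O-1$. In particular, $\phi_O<\phi_B$. Choose $\bar\delta_1$ so that $g_1(\phi_O)=0$.
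\item[3.f.] Give the residual products a flow so high that $g_t\ge n_O+1$ at every date.
\end{itemize}
By monotonicity, $g_t(\phi_C)\ge1$ for all $2<t<T$ other than $t=b$.

\subsubsection*{Step 4. Shares and prices}

Let $n_A=n_C=n_E=0$. For the special products, set $s_h=e^{\Lambda(n_h-n_O)}$. Recursively in $t$, give the residual product the remainder of $R_t$, so that $S_t=R_t\in(0,1)$.

These remainders are positive for large $\Lambda$. Purchases by $O$ keep $R_1$ and $R_2$ bounded away from zero, while $s_A,s_B,s_C\to0$. Purchases by $B$ make $R_a$ at least of order $e^{\Lambda(\theta-n_O)}$, which dominates $s_D$. Purchases by $D$ make $R_c$ at least of order $e^{\Lambda(1-n_O)}$, which dominates $s_E$.

Set $\ln\kappa_h=L_{h,t_h}$ and $P_h=\ln(\kappa_h/q_h)$. Then \eqref{e:F} holds, and $F$ is a solution by Proposition \ref{p:rep}(b). Every product except $C$ has $g_{t_h}(\phi_h)>0$, so $P_h>0$ for large $\Lambda$. For $C$, we have $P_C=\Lambda(n_O+g_2(\phi_C))+O(1)>0$.

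\subsubsection*{Step 5. The dominant terms}

Write $g^-=\max(-g,0)$. By \eqref{e:gap}, up to factors bounded above and below, $e^{\Lambda n_O}\omega_{h\tau}$ equals $e^{\Lambda\ell_{h\tau}}$ with
\[
\ell_{h\tau}=n_h-\sum_{t_h<t<\tau}g_t(\phi_h)^--|g_\tau(\phi_h)| .
\]
For residual products the same expression with $n_h=n_O$ is an upper bound. Step 3 shows that $\ell_{h\tau}\ge0$ for the pairs
\begin{gather*}
(O,1),\quad(A,2),\quad(B,2),\quad(D,b),\quad(C,b),\quad(E,T),\\
(B,t)\ \text{ for }2<t<a,\qquad(D,t)\ \text{ for }b<t<c,
\end{gather*}
and that $\ell_{h\tau}\le-1$ for every other pair. There are exactly $T$ pairs in this list.

Let $\mathbf U$ and $\mathbf V$ have their vectors $u_{h\tau}$ and $v_{h\tau}$ as columns, and let $\Omega$ be the diagonal matrix of their weights. Pass to a subsequence along which all probabilities converge. Step 6 shows that $\mathbf U$ and $\mathbf V$ have invertible limits. Therefore $\mathbf U^{-1}\mathbf M(\mathbf V')^{-1}$ differs from $\Omega$ by a matrix that is negligible relative to the smallest diagonal entry of $\Omega$. For large $\Lambda$, $\det\mathbf M$ has the sign of $\det\mathbf U\det\mathbf V$.

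\subsubsection*{Step 6. The determinant}

\begin{itemize}
\item[6.a.] Suppose that in the limit a cohort with date $\sigma$ reaches $\tau$, replaces there with probability $p$, and otherwise replaces at $\tau'$. We allow $\tau'=\infty$. Substituting in \eqref{e:v} gives
\[
u\to e_\tau-e_{\tau'},\qquad v\to\frac{e_\tau-e_{\tau'}-k\,(e_\sigma-e_\tau)}{1+(1-p)k},\qquad k=\frac{\beta^\tau-\beta^{\tau'}}{\beta^\sigma-\beta^\tau}.
\]
The triple $(\sigma,\tau,\tau')$ is $(1,2,\infty)$ for $A$, $(1,2,a)$ for $B$, $(a,b,c)$ for $D$, and $(2,b,T)$ for $C$. Write $k_A,k_B,k_D,k_C$ for the corresponding values of $k$. For $(O,1)$, both vectors tend to $e_1-e_2$. For $(E,T)$, the identity $K_c=K_T$ gives exactly $u=e_T$ and $v=e_T-\beta e_c$.

\item[6.b.] For each of the remaining pairs $(B,t)$ and $(D,t)$, the coordinate $t$ has coefficient $1$ in the limits of its own two vectors. It appears in no other limiting vector. We may therefore delete these pairs and coordinates.

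\item[6.c.] What remains is block triangular. Drop positive factors and write the vectors as rows. For $O,A,B$ in the coordinates $(1,2,a)$, the product of the two determinants is
\[
\begin{vmatrix}1&-1&0\\0&1&0\\0&1&-1\end{vmatrix}\cdot
\begin{vmatrix}1&-1&0\\-k_A&1+k_A&0\\-k_B&1+k_B&-1\end{vmatrix}=1 .
\]
For $D,C,E$ in the coordinates $(b,c,T)$, it is
\[
\begin{vmatrix}1&-1&0\\1&0&-1\\0&0&1\end{vmatrix}\cdot
\begin{vmatrix}1+k_D&-1&0\\1+k_C&0&-1\\0&-\beta&1\end{vmatrix}=(1+k_C)-\beta(1+k_D).
\]

\item[6.d.] Hence $\det\mathbf M<0$ for some large $\Lambda$ whenever
\[
\beta\,\frac{1-\beta^{T-1-a}}{1-\beta}>\frac{1-\beta^{T-2}}{1-\beta^{a-1}} .
\]
With $T=2a$ and $a\to\infty$, the two sides tend to $\beta/(1-\beta)$ and $1$. So the inequality can be met for every $\beta>1/2$. With $a=4$ and $T=7$, it is equivalent to $\beta^2+\beta^3>1$, and there are $5+7=12$ products.
\end{itemize}

Finally, with normal random coefficients, predicted sales are jointly continuous in $F$ and the standard deviations, by dominated convergence. The three solutions have nonzero determinant, so they persist when the standard deviations are small. \hfill Q.E.D.

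\subsection{Proof of Proposition \ref{p:het}}\label{a:het}

We build a market with $2m+5$ products and a negative determinant, and then take $n$ copies of it.

\subsubsection*{Step 1. Products and types}

Period 2 has products $Y$ and $Z$, each with $P=\Lambda$. The products of period 1 form two chains, and the $j$th product of a chain has $P=\Lambda j$. Position $0$ in a chain stands for not buying.

Each position $j\ge1$ carries a label $k_j\in\{Y,Z\}$. The short chain has labels $Y,Z$. The long chain has $m+1$ labels $Z$ followed by $m$ labels $Y$.

We evaluate the model at $F=0$, with equally weighted types and $\mu_{ih}=\Lambda\phi_{ih}$. Every $\phi_{ih}$ not listed below equals $-1$.
\begin{itemize}
\item Each position $j\ge1$ of each chain has a \emph{step type}. Its flow from position $j-1$ is $\phi$, where $\phi=0$ if $j=1$ and $\phi=j$ otherwise. Its flow from position $j$ is $\phi+(1+\beta)/r$, and its flow from product $k_j$ is $\phi+2/r$.
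\item Each chain has an \emph{end type}. If the chain has length $l$, this type's flow from the last product is $l/r$.
\end{itemize}
There are $2m+5$ products and $2m+5$ types.

\subsubsection*{Step 2. The limiting Jacobian}

Values differ from $\Lambda$ times those of the problem without shocks by at most $r\ln(J+1)$. In that problem, a product with flow $-1$ is strictly worse than not buying for a non-owner, and nobody who behaves optimally buys after period 2.

For a step type, buying $k_j$ in period 2 is worth $r\phi+1$. This lies strictly between $r\phi$ and $r\phi+1+\beta$, the values of keeping positions $j-1$ and $j$ forever. So she replaces position $j-1$ and keeps position $j$. The two plans have the same value,
\[
\phi-(j-1)+\beta(r\phi+1)=r\phi+1+\beta-j ,
\]
and for $j\ge2$ they are strictly better than waiting, since $\phi>j-1$. An end type is indifferent between keeping the last product forever and never buying.

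Thus every type has exactly two optimal plans, which separate in period 1, and each is chosen with probability bounded away from zero. Any other choice has exponentially small probability. The derivative of that probability is also exponentially small, because values have bounded derivatives in $F$. The derivative of a plan's value is its vector of discounted holding times, up to $o(1)$. Hence
\[
\partial\hat s/\partial F'=\mathbf N'\,\Omega\,\mathbf D+o(1),
\]
where $\Omega$ is diagonal, positive and bounded away from zero. The rows of $\mathbf N$ are the differences in purchases between the two plans, and the rows of $\mathbf D$ are the differences in discounted holding times. With $e_0=0$, they are:
\[
\begin{array}{lll}
\text{step type:}&e_j-e_{j-1}-e_{k_j},&re_j-e_{j-1}-\beta r\,e_{k_j};\\
\text{end type:}&e_l,&re_l .
\end{array}
\]

\subsubsection*{Step 3. The determinant}

In both matrices, the step rows and the period-1 columns form a triangular block with positive diagonal. We eliminate this block. For $\mathbf N$ this means solving $x_j=x_{j-1}+x_{k_j}$, and for $\mathbf D$ it means solving $x_j=\varrho x_{j-1}+\beta x_{k_j}$, with $\varrho=1-\beta$ and $x_0=0$. Up to positive factors, the two determinants are
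\[
\begin{vmatrix}1&1\\m&m+1\end{vmatrix}=1,\qquad
\begin{vmatrix}\varrho&1\\1-\varrho^m&\varrho^m(1-\varrho^{m+1})\end{vmatrix}<2\varrho^m-1\le0 .
\]
So the Jacobian determinant is negative for large $\Lambda$. Proposition \ref{p:deg}(c) gives shares with three solutions, each with nonzero determinant.

\subsubsection*{Step 4. Copies}

Take $n$ copies of this market, each with population $1/n$. Give every type the taste $\mu=-M$ for the products of the other copies. As $M\to\infty$, the share map converges locally uniformly to the product of the $n$ rescaled share maps. That product has $3^n$ solutions with nonzero determinant at some share vector. They persist for large $M$ and for all nearby shares. \hfill Q.E.D.

\end{document}
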